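\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\def\real{\mathbb{R}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\thre{\theta_{\rm ref}}
\def\e{\mathrm{e}}
\def\dd{\,{\rm d}}
\def\stp{\mathfrak{s}}
\def\ply{\mathfrak{p}}

\begin{document}

\title{A short existence and uniqueness proof for a phase field model of fatigue in an elastoplastic beam}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the Eleuteri--Kopfov\'a--Krej\v{c}\'{\i} system for an oscillating
elastoplastic beam with fatigue and melting has a unique global strong solution. With the
temperature cut off at a level $R$, one contraction solves the system on the whole time interval.
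The energy balance and linear estimates then bound the temperature by $CR^{2/3}$, which removes
the cut-off. We also show that a part of the originally stated regularity holds up to $t=0$ if and
only if the initial bending moment satisfies a compatibility condition.
\end{abstract}

\section*{Introduction}

Eleuteri, Kopfov\'a and Krej\v{c}\'{\i} \cite{EKK} coupled the Prandtl--Ishlinskii beam equation
of \cite{KS} with heat conduction, with fatigue produced by plastic dissipation, and with a phase
transition that allows the material to heal. Their main result, \cite[Theorem 2.2]{EKK}, is the
existence of a unique regular solution on every bounded time interval. Related models were studied
later for the plate in \cite{EK} and for the beam in \cite{EGK}.

The proof in \cite{EKK} starts from a space discretization. The energy estimate is followed by an
estimate of Dafermos type \cite{D} and by a loop of coupled higher order estimates. The limit is
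taken by compactness, with an additional Cauchy sequence argument for the internal variables, and
uniqueness is proved separately.

Of these steps we keep only the energy estimate. Two observations make this possible. First, the
hysteresis terms and the quadratic terms in the heat source are both Lipschitz continuous with
values in $L^1$ on bounded sets, and the one-dimensional heat equation turns $L^1$ sources into
$L^2$ solutions. So the problem with a cut-off temperature is a contraction in $L^2$, which gives
existence and uniqueness together. Second, if the temperature is cut off at $R$ and the energy is
bounded, then the heat source has size $R$ in $L^1(0,1)$, and this can raise the temperature only
to $CR^{2/3}$. The remaining regularity is read off from the equations once the solution is known.
Apart from the solvability of the scalar stop inclusion, we quote only textbook facts about
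Sobolev spaces and the linear heat equation.

The original statement needs one correction. It asserts that $w_{xxtt}$, $u_{tt}$, $u_{xxt}$ are
square integrable up to $t=0$, and this fails for some admissible data. We prove this assertion for
exactly those data for which it is true, and all the other assertions for all admissible data.

Several ideas come from earlier work. Writing a viscous momentum balance as a parabolic equation
for an integrated variable goes back to Andrews \cite{A} and Pego \cite{P}, and exponentially
weighted norms to Bielecki \cite{B}. The closest predecessor of our temperature bound is the work
of Winkler \cite{W}, who combines the energy bound with maximal $L^4$ regularity for a
thermoviscoelastic rod without hysteresis. Proposition \ref{pmax} is a special case of de Simon's
theorem \cite{dS}. We prove it in a few lines, by an argument modelled on Garsia's proof of a
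martingale inequality \cite{G}.

Sections \ref{model} and \ref{stat} contain the model and the main theorem, and Section \ref{lin}
the linear tools. The cut-off problem is solved in Section \ref{appr} and estimated in
Section \ref{esti}. The proof is completed in Section \ref{proo}.

\section{The model}\label{model}

\subsection{Governing equations}

The beam occupies the interval $[0,1]$. Its state is described by the deflection $w$, the absolute
temperature $\theta$, the fatigue $m\ge0$ and the liquid fraction $\chi\in[0,1]$. The curvature is
$\ve=w_{xx}$, the bending moment is $\sigma$, and $u=\int_0^t\sigma\dd\tau$. The equations derived in
\cite{EKK} are
\begin{align}
u_t&=B\ve+P[m,\ve]+\nu\ve_t-\beta(\theta-\thre),\label{s1}\\
\rho w_t-\alpha w_{xxt}&=-u_{xx}+f,\label{s2}\\
c\theta_t-\kappa\theta_{xx}&=D[m,\ve]+\nu\ve_t^2-\beta\theta\ve_t+m_tK[m,\ve]-L\chi_t
+g(\theta,x,t),\label{s3}\\
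\chi_t+\partial I_{[0,1]}(\chi)&\ni\frac{L}{\gamma\thre}(\theta-\thre),\label{s4}\\
m_t+\partial I_{[0,\infty)}(m)&\ni\lambda*D[m,\ve]-h(\chi_t).\label{s5}
\end{align}
Here $\partial I_Z$ is the subdifferential of the indicator function of $Z$, and
$(\lambda*D)(x,t)=\int_0^1\lambda(x-y)D(y,t)\dd y$. The operators $P$, $D$, $K$ act in time for each
fixed $x$ and are defined next.

\subsection{Hysteresis operators}

For a closed interval $Z\subset\real$, a point $s^0\in Z$ and $q\in L^1(0,T)$, the inclusion
\begin{equation}\label{stop}
\dot s+\partial I_Z(s)\ni q\ \text{ a.e.},\qquad s(0)=s^0,
\end{equation}
has a unique solution $s\in W^{1,1}(0,T)$, see \cite{K}. We need two classical properties of it.
Throughout the paper, $\delta y=y-\tilde y$ is the difference of the values of a quantity $y$ for two
sets of inputs.

\begin{proposition}\label{pstop}
Solutions of \eqref{stop} satisfy $\dot s\in\{0,q\}$ a.e., and
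\begin{equation}\label{lip}
|\delta s(t)|+\int_0^t|\delta q-\delta\dot s|\dd\tau\le|\delta s^0|+\int_0^t|\delta q|\dd\tau .
\end{equation}
In particular, $\int_0^t|\delta\dot s|\dd\tau\le|\delta s^0|+2\int_0^t|\delta q|\dd\tau$.
\end{proposition}

\begin{proof}
Almost everywhere, $\dot s=q$ if $s$ is interior to $Z$, and $\dot s=0$ if $s$ is an endpoint. Where
$\delta s\ne0$, the monotonicity of $\partial I_Z$ gives
$|\delta q-\delta\dot s|=(\delta q-\delta\dot s)\,{\rm sign}\,\delta s$. Where $\delta s=0$, we have
$\delta\dot s=0$ a.e. In both cases
$|\delta q-\delta\dot s|+\frac{\rm d}{{\rm d}t}|\delta s|\le|\delta q|$.
\end{proof}

Let $\ve\in W^{1,1}(0,T)$ with $\ve(0)=0$. The stop $\stp_r[\ve]$ is the solution of \eqref{stop} with
$Z=[-r,r]$, $s^0=0$, $q=\dot\ve$, and the play is $\ply_r[\ve]=\ve-\stp_r[\ve]$. For a measurable
function $m\ge0$ of time, put
\begin{align*}
P[m,\ve]&=\int_0^\infty\vp(m,r)\,\stp_r[\ve]\dd r,&
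D[m,\ve]&=\int_0^\infty r\vp(m,r)\,|\ply_r[\ve]_t|\dd r,\\
V[m,\ve]&=\frac12\int_0^\infty\vp(m,r)\,\stp_r^2[\ve]\dd r,&
K[m,\ve]&=-\frac12\int_0^\infty\vp_m(m,r)\,\stp_r^2[\ve]\dd r,
\end{align*}
with $\vp$ as in Hypothesis \ref{hyp}\,(i) below. We use $|\stp_r|\le r$ and Proposition \ref{pstop}
under the integral sign, and obtain, with $C$ depending only on $\vp$,
\begin{gather}
|P|\le C,\qquad 0\le K\le C,\qquad V\ge0,\qquad 0\le D\le C|\dot\ve|,\label{h1}\\
|\delta P(t)|+|\delta K(t)|\le C\Big(|\delta m(t)|+\int_0^t|\delta\dot\ve|\dd\tau\Big),\label{h2}\\
\int_0^t|\delta D|\dd\tau\le C\int_0^t\big(|\delta\dot\ve|+|\dot\ve|\,|\delta m|\big)\dd\tau.\label{h3}
\end{gather}
By \eqref{stop}, $\stp_r[\ve]\,\ply_r[\ve]_t=r|\ply_r[\ve]_t|$. If $m\in W^{1,1}(0,T)$, the chain rule
therefore gives
\begin{equation}\label{h4}
P\dot\ve=\dot V+D+\dot mK,\qquad |\dot P|\le C(|\dot m|+|\dot\ve|).
\end{equation}

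\section{Statement of the problem}\label{stat}

We fix $T>0$ and consider \eqref{s1}--\eqref{s5} in $\Omega_T=(0,1)\times(0,T)$ with the conditions
\begin{align}
&u=w=m=0,\quad\theta=\theta^0,\quad\chi=\chi^0&&\text{for }t=0,\label{ini}\\
&u=w=\theta_x=0&&\text{for }x=0,1.\label{bou}
\end{align}
A \emph{solution} is a quintuple $(u,w,\theta,m,\chi)$ in $L^2(\Omega_T)$ with $\theta\ge0$ and
\[
u_t,\ u_{xx},\ w_t,\ w_{xxt},\ \theta_t,\ \theta_{xx},\ m_t,\ \chi_t\in L^2(\Omega_T)
\]
which satisfies \eqref{s1}--\eqref{s5} and \eqref{ini}--\eqref{bou} almost everywhere. Its temperature
lies in $C([0,T];W^{1,2}(0,1))$, and is thus continuous on $\overline\Omega_T$. The assumptions are
those of \cite{EKK}, with derivatives understood in the Sobolev sense.

\begin{hypothesis}\label{hyp}\hfill
\begin{itemize}
\item[\rm(i)] $\vp:[0,\infty)\times(0,\infty)\to[0,\infty)$ is measurable, locally Lipschitz in $m$,
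and $\vp\le\tilde\vp(r)$, $0\le-\vp_m\le\vp^*(r)$, $|\vp_{mm}|\le\vp^*(r)$, where $(1+r)\tilde\vp$ and
$(1+r^2)\vp^*$ belong to $L^1(0,\infty)$.
\item[\rm(ii)] The constants $B,\nu,\beta,\thre,\rho,\alpha,c,\kappa,L,\gamma$ are positive.
\item[\rm(iii)] $\lambda\in C^1(\real)$ is nonnegative and compactly supported.
\item[\rm(iv)] $f,f_{tt},f_{xt}\in L^2(\Omega_T)$.
\item[\rm(v)] $\theta^0,\chi^0\in W^{1,2}(0,1)$, $\theta^0\ge\theta_*>0$, and $0\le\chi^0\le1$.
\item[\rm(vi)] $h$ is Lipschitz and nondecreasing on $\real$, and $0\le h(y)\le by^2$, where
$b\int_0^\infty r^2\vp^*\dd r\le\gamma$.
\item[\rm(vii)] $g:[0,\infty)\times\Omega_T\to\real$ is a Carath\'eodory function, $g_\theta$ is
bounded, and $g_0:=g(0,\cdot,\cdot)$ is a nonnegative element of $L^2(\Omega_T)$.
\end{itemize}
\end{hypothesis}

From (iv) we shall use only that $f,f_t\in L^2(\Omega_T)$, and from the upper bound in (vi) only that
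$h(0)=0$. Let $w^1$ solve $\rho w^1-\alpha w^1_{xx}=f(\cdot,0)$, $w^1(0)=w^1(1)=0$, and put
\[
\sigma^0=\nu w^1_{xx}-\beta(\theta^0-\thre)\in L^2(0,1).
\]
These are the initial velocity and the initial bending moment.

\begin{theorem}\label{main}
Under Hypothesis \ref{hyp}, problem \eqref{s1}--\eqref{s5}, \eqref{ini}--\eqref{bou} has exactly one
solution. It has the following properties.
\begin{itemize}
\item[\rm(i)] $\theta>0$ on $\overline\Omega_T$, \ $w_{xxxt},\theta_t,\theta_{xx}\in L^2(\Omega_T)$, \ and
$m_t,\chi_t\in L^\infty(\Omega_T)$.
\item[\rm(ii)] $w_{xxtt},u_{tt},u_{xxt}\in L^2((0,1)\times(t_0,T))$ for every $t_0\in(0,T)$. All three
belong to $L^2(\Omega_T)$ if
\begin{equation}\label{comp}
\sigma^0\in W^{1,2}_0(0,1),
\end{equation}
and none of them does otherwise.
\end{itemize}
\end{theorem}

Condition \eqref{comp} is not listed in \cite{EKK}. It enters there implicitly, in the estimate of
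the initial values of $w_{tt}$ and $w_{xtt}$. Its necessity can be seen independently of our proof.
If $w_{xxtt},u_{tt},u_{xxt}\in L^2(\Omega_T)$, then $u_t\in C([0,T];W_0^{1,2}(0,1))$, and
\eqref{s1}--\eqref{s2} hold in $L^2(0,1)$ at $t=0$. They give $w_t(0)=w^1$ and $u_t(0)=\sigma^0$, whence
\eqref{comp}. For the admissible data $f=0$, $\theta^0=2\thre$ we have $\sigma^0=-\beta\thre$, and
\eqref{comp} fails. Theorem \ref{main} thus yields the full conclusion of \cite[Theorem 2.2]{EKK} in
every case in which that conclusion is true, with uniqueness in a larger class.

\section{Function spaces, linear equations}\label{lin}

We write $|\cdot|_p$ and $\|\cdot\|_p$ for the norms of $L^p(0,1)$ and $L^p(\Omega_T)$, and
$|\cdot|_{1,2}$ for that of $W^{1,2}(0,1)$. The interval $(0,1)$ is omitted from the names of spaces.
The inequalities $|y|_\infty^2\le C|y|_2|y|_{1,2}$ and $|y|_2^2\le|y|_1|y|_\infty$ combine to
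\begin{equation}\label{gn}
|y|_\infty\le C|y|_1^{1/3}|y|_{1,2}^{2/3}.
\end{equation}

\subsection{The beam equation}

A subscript $k\ge1$ denotes the Fourier coefficient with respect to $\sqrt2\sin k\pi x$, and
$\ell_k=k^2\pi^2$. Under the conditions \eqref{bou}, equation \eqref{s2} means that
\begin{equation}\label{wk}
(\rho+\alpha\ell_k)\dot w_k=\ell_ku_k+f_k .
\end{equation}
Together with $w(0)=0$, this determines $w$ from $u$. For $v:=w_{xxt}$ it gives
\begin{equation}\label{v}
\nu v=\hat f-Au,\quad\text{where}\quad (Au)_k=A_ku_k,\quad
A_k=\frac{\nu\ell_k^2}{\rho+\alpha\ell_k},\quad \hat f_k=-\frac{\nu\ell_kf_k}{\rho+\alpha\ell_k}.
\end{equation}
We have $\hat f\in W^{1,2}(0,T;L^2)$ and $\hat f(0)=\nu w^1_{xx}$. Since $A_k$ is comparable to $k^2$,
the sums $\sum A_k^2y_k^2$, $\sum A_ky_k^2$, $\sum y_k^2/A_k$ characterize the spaces
$W^{2,2}\cap W_0^{1,2}$, $W_0^{1,2}$, $W^{-1,2}$, respectively. Equations \eqref{s1}--\eqref{s2} now
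reduce to
\begin{equation}\label{par}
u_t+Au=G,\qquad u(0)=0,
\end{equation}
with $G=B\ve+P[m,\ve]-\beta(\theta-\thre)+\hat f$.

\begin{proposition}\label{pmax}
For each $G\in L^2(\Omega_T)$, problem \eqref{par} has a unique solution with
$u_t,Au\in L^2(\Omega_T)$. For all integers $n\ge1$, all $\omega\ge0$ and $t\in[0,T]$,
\begin{equation}\label{max}
\int_0^t|\e^{-\omega\tau}Au|_2^{2n}\dd\tau\le n^n\int_0^t|\e^{-\omega\tau}G|_2^{2n}\dd\tau .
\end{equation}
\end{proposition}

\begin{proof}
The coefficients are determined by $\dot u_k+A_ku_k=G_k$, $u_k(0)=0$, so only \eqref{max} needs proof.
The functions $p_k=(\e^{-\omega t}A_ku_k)^2$ and $q_k=(\e^{-\omega t}G_k)^2$ satisfy
\[
\dot p_k\le2A_k\e^{-2\omega t}A_ku_k\,(G_k-A_ku_k)\le A_k(q_k-p_k).
\]
For a product $\Pi=p_{k_1}\cdots p_{k_n}$ it follows that
\[
\frac{\dot\Pi}{A_{k_1}+\dots+A_{k_n}}+\Pi\le\sum_{i=1}^nq_{k_i}\prod_{j\ne i}p_{k_j}.
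\]
Integrate in time, use $\Pi(0)=0\le\Pi(t)$, and sum over $k_1,\dots,k_n\le N$. With
$p=\sum_{k\le N}p_k$ and $q=\sum_{k\le N}q_k$, the result is
$\int_0^tp^n\dd\tau\le n\int_0^tqp^{n-1}\dd\tau$. H\"older's inequality gives
$\int_0^tp^n\dd\tau\le n^n\int_0^tq^n\dd\tau$, and we let $N\to\infty$.
\end{proof}

\subsection{The heat equation}

The Neumann heat semigroup $S(t)$ multiplies the $k$-th cosine coefficient, $k\ge0$, by
$\e^{-\kappa k^2\pi^2t/c}$. The cosine coefficients of $y$ are bounded by $\sqrt2|y|_1$, so Parseval's
identity gives
\begin{equation}\label{smooth}
|S(t)y|_2\le Ct^{-1/4}|y|_1,\qquad |S(t)y|_{1,2}\le Ct^{-3/4}|y|_1\qquad(0<t\le T).
\end{equation}
For $H\in L^1(\Omega_T)$ we can therefore define $\Theta[H]\in L^2(\Omega_T)$ by
\[
\Theta[H](t)=S(t)\theta^0+\frac1c\int_0^tS(t-\tau)H(\tau)\dd\tau .
\]
We recall two standard facts about the Neumann problem for $c\theta_t-\kappa\theta_{xx}=H$,
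$\theta(0)=\theta^0\in W^{1,2}$, see e.g.\ \cite{DL}.
\begin{itemize}
\item[(H1)] If $H\in L^2(0,T;L^1)\subset L^2(0,T;(W^{1,2})^*)$, then $\theta=\Theta[H]$ is its unique
variational solution, with $\theta\in L^2(0,T;W^{1,2})$ and $\theta_t\in L^2(0,T;(W^{1,2})^*)$.
\item[(H2)] If $H\in L^2(\Omega_T)$, then this solution is strong:
$\theta_t,\theta_{xx}\in L^2(\Omega_T)$ and $\theta\in C([0,T];W^{1,2})$.
\end{itemize}

\section{Approximation}\label{appr}

Fix $R\ge1$. Constants $C$ depend only on the data and on $T$, while constants $C_R$ may also depend
on $R$. Let
\[
Y_R=\{(\bar\theta,\bar m,\bar z)\in L^2(\Omega_T)^3:\ 0\le\bar\theta\le R,\ \bar m\ge0\}.
\]
The last component stands for the elastoplastic moment $B\ve+P$. Given
$\xi=(\bar\theta,\bar m,\bar z)\in Y_R$, we solve \eqref{par} with
\[
G=\bar z-\beta(\bar\theta-\thre)+\hat f,
\]
and obtain $w$, $\ve=w_{xx}$ and $v=\ve_t$ from \eqref{wk}. With the initial values \eqref{ini}, we then
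define successively $\chi$, $m$, $H$, $\theta$, $z$ by
\begin{gather*}
\chi_t+\partial I_{[0,1]}(\chi)\ni\frac{L}{\gamma\thre}(\bar\theta-\thre),\qquad
m_t+\partial I_{[0,\infty)}(m)\ni\lambda*D[\bar m,\ve]-h(\chi_t),\\
H=D[\bar m,\ve]+\nu v^2-\beta\bar\theta v+m_tK[\bar m,\ve]-L\chi_t+g(\bar\theta,x,t),\\
\theta=\Theta[H],\qquad z=B\ve+P[m,\ve].
\end{gather*}
The inclusions are solved for a.e.\ fixed $x$, and \eqref{lip} ensures measurability in $x$.
By the first assertion of Proposition \ref{pstop}, by \eqref{h1} and by $0\le h(y)\le Cy^+$,
\begin{equation}\label{rates}
-C\le\chi_t\le C\bar\theta,\qquad -C\bar\theta\le m_t\le C|v|_1 .
\end{equation}
Since $g_0\ge0$ and $\nu v^2-\beta\bar\theta v\ge-C\bar\theta^2$, this implies the pointwise bounds
\begin{equation}\label{H}
H\ge-C(1+\bar\theta)\bar\theta,\qquad |H-g_0|\le C(1+\bar\theta^2+v^2+|v|_1).
\end{equation}
In particular $H\in L^1(\Omega_T)$, and a mapping $\Phi:Y_R\to Y_R$ is well defined by
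\[
\Phi(\xi)=(\min\{\theta^+,R\},\,m,\,z).
\]

\begin{proposition}\label{pfix}
The mapping $\Phi$ has exactly one fixed point in $Y_R$. Its last component belongs to
$L^\infty(0,T;L^2)$.
\end{proposition}

\begin{proof}
By \eqref{h1}, \eqref{v} and \eqref{max} with $n=1$, $\omega=0$, there is a constant $C_0$ such that
\[
|z(t)|_2^2\le C\Big(1+\int_0^t|v|_2^2\dd\tau\Big)\le C_0\Big(R^2+\int_0^t|\bar z|_2^2\dd\tau\Big).
\]
Hence $\Phi$ maps the nonempty closed set
\[
X_R=\{\xi\in Y_R:\ |\bar z(t)|_2^2\le C_0R^2\e^{C_0t}\ \text{a.e.}\}
\]
into itself. By Gronwall's lemma, $X_R$ contains every fixed point. On $X_R$ we have $\|v\|_2\le C_R$.

We show that $\Phi$ is a contraction on $X_R$ for the distance $d=\|\e^{-\omega t}\delta\xi\|_2$ when
$\omega$ is large. No constant below depends on $\omega$. For $\xi,\tilde\xi\in X_R$ put
\[
j=|\delta\bar\theta|+|\delta\bar m|+|\delta v|+\int_0^t|\delta v|\dd\tau,\qquad
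J(t)=\big(1+|v(t)|_2+|\tilde v(t)|_2\big)\,|j(t)|_2 .
\]
By \eqref{max} with $n=1$ we have $\|\e^{-\omega t}j\|_2\le Cd$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{J}
\int_0^T\e^{-\omega t}J\dd t\le C_Rd .
\end{equation}

All the differences are controlled by $J$. Write $D=D[\bar m,\ve]$ and $K=K[\bar m,\ve]$. From
\eqref{h3} we get $\int_0^t|\delta D|_1\dd\tau\le C\int_0^tJ\dd\tau$. Proposition \ref{pstop}, applied
first to $\chi$ and then to $m$, now gives for a.e.\ $x$
\begin{equation}\label{dm}
\int_0^t\big(|\delta\chi_t|+|\delta m_t|\big)\dd\tau\le C\int_0^t\big(|\delta\bar\theta|+J\big)\dd\tau .
\end{equation}
In view of \eqref{h2}, it follows that
\begin{equation}\label{dz}
|\delta m(t)|_2+|\delta z(t)|_2\le C\int_0^tJ\dd\tau .
\end{equation}
Next,
\[
\delta H=\big(\delta D+K\delta m_t-L\delta\chi_t\big)
+\big(\nu(v+\tilde v)\delta v-\beta\,\delta(\bar\theta v)+\tilde m_t\,\delta K+\delta g\big).
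\]
The terms in the first bracket have just been estimated. By \eqref{h2} and \eqref{rates}, the second
bracket is at most $C_R(1+|v|+|\tilde v|+|\tilde v|_1)\,j$ in absolute value. Therefore
$\int_0^t|\delta H|_1\dd\tau\le C_R\int_0^tJ\dd\tau$ for every $t$. The weight $\e^{-\omega t}$ is positive
and decreasing, so an integration by parts turns this into
\begin{equation}\label{dH}
\int_0^T\e^{-\omega t}|\delta H|_1\dd t\le C_R\int_0^T\e^{-\omega t}J\dd t .
\end{equation}

Finally, \eqref{smooth} and \eqref{dz} give
\[
|\delta\Phi(t)|_2\le C\int_0^t(t-\tau)^{-1/4}\big(|\delta H|_1+J\big)(\tau)\dd\tau .
\]
The norm of $t^{-1/4}\e^{-\omega t}$ in $L^2(0,\infty)$ is $C\omega^{-1/4}$. Young's convolution
inequality, \eqref{dH} and \eqref{J} thus yield
$\|\e^{-\omega t}\delta\Phi\|_2\le C_R\,\omega^{-1/4}d$. For large $\omega$, Banach's fixed point theorem
applies.
\end{proof}

\section{Estimates}\label{esti}

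We now work with the fixed point, so that $\bar\theta=\min\{\theta^+,R\}$, $\bar m=m$ and $\bar z=z$.
Since $G\in L^\infty(0,T;L^2)$, inequality \eqref{max} with $n=2$ gives $v\in L^4(0,T;L^2)$. By
\eqref{H} we have $H\in L^2(0,T;L^1)$, and (H1) applies to $\theta$.

\subsection{Positivity of the temperature}

By \eqref{H}, $H\ge-C_R\theta^+$. With this constant put $p(t)=\theta_*\e^{-C_Rt/c}$. Then
$c\dot p-H\le0$ on the set where $\theta<p$. Testing the equation for $p-\theta$ by $(p-\theta)^+$ gives
$\frac{\rm d}{{\rm d}t}|(p-\theta)^+|_2^2\le0$. As $\theta^0\ge p(0)$, we obtain
\begin{equation}\label{pos}
\theta\ge p(T)>0\quad\text{a.e.\ in }\Omega_T .
\end{equation}

\subsection{The energy estimate}

The same cut-off appears in the moment and in the heat source, so it does not disturb the energy
balance. Indeed, differentiate \eqref{wk}, multiply by $\dot w_k$ and sum over $k$. This gives
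\[
\frac{\rm d}{{\rm d}t}\int_0^1\Big(\frac\rho2w_t^2+\frac\alpha2w_{xt}^2\Big)\dd x
=\int_0^1(f_tw_t-u_tv)\dd x .
\]
Here $u_t=B\ve+P+\nu v-\beta(\bar\theta-\thre)$, so that, by \eqref{h4},
\[
u_tv=\Big(\frac{(B\ve+\beta\thre)^2}{2B}+V+L\chi\Big)_t+H-g(\bar\theta,x,t).
\]
Moreover $\int_0^1H\dd x=\frac{\rm d}{{\rm d}t}\int_0^1c\theta\dd x$. Hence the energy
\[
E=\int_0^1\Big(\frac\rho2w_t^2+\frac\alpha2w_{xt}^2+\frac{(B\ve+\beta\thre)^2}{2B}+V+L\chi+c\theta\Big)\dd x,
\]
all of whose terms are nonnegative, satisfies
\[
\dot E=\int_0^1\big(f_tw_t+g(\bar\theta,x,t)\big)\dd x\le|f_t|_2^2+|g_0|_1+CE .
\]
The value $E(0)$ does not depend on $R$, and Gronwall's lemma gives
\begin{equation}\label{ener}
|\ve(t)|_2+|\theta(t)|_1\le C\qquad(0\le t\le T).
\end{equation}

\subsection{Upper bound for the temperature}

By \eqref{ener} we have $|z|_2\le C$ and $|\bar\theta|_2^2\le R|\theta|_1\le CR$, hence $|G|_2^2\le CR$
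for a.e.\ $t$. Inequality \eqref{max} with $n=5$ gives $\int_0^T|v|_2^{10}\dd t\le CR^5$, and so, by
\eqref{H},
\[
\int_0^T|H-g_0|_1^5\dd t\le CR^5 .
\]
The function $t^{-3/4}$ belongs to $L^{5/4}(0,T)$. From \eqref{smooth}, (H2) and H\"older's inequality
we get
\[
|\theta(t)|_{1,2}\le|\Theta[g_0](t)|_{1,2}+C\int_0^t(t-\tau)^{-3/4}|H-g_0|_1(\tau)\dd\tau\le CR .
\]
Together with \eqref{gn} and \eqref{ener}, this proves
\begin{equation}\label{sup}
\|\theta\|_\infty\le CR^{2/3}.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proo}

\subsection{Existence}

Fix $R$ so large that the right hand side of \eqref{sup} is less than $R$. By \eqref{pos} we then have
$\bar\theta=\theta$. The fixed point therefore satisfies the original problem, with \eqref{s3} in the
variational sense. Only its regularity remains to be checked.

We have $z_t\in L^2(\Omega_T)$ by \eqref{h4} and \eqref{rates}. By (H1), the function
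$G=z-\beta(\theta-\thre)+\hat f$ thus satisfies $G_t\in L^2(0,T;W^{-1,2})$, and $G(0)=\sigma^0$. The
coefficients of $\sigma=u_t=G-Au$ solve $\dot\sigma_k+A_k\sigma_k=\dot G_k$, $\sigma_k(0)=\sigma_k^0$.
Squaring and integrating, we find
\begin{equation}\label{id}
\int_s^t\big(\dot\sigma_k^2+A_k^2\sigma_k^2\big)\dd\tau+A_k\sigma_k^2(t)
=A_k\sigma_k^2(s)+\int_s^t\dot G_k^2\dd\tau\qquad(0\le s\le t\le T).
\end{equation}

\emph{Proof of} (i). Take $s=0$ in \eqref{id}, divide by $A_k$ and sum over $k$. This gives
$\sigma\in L^\infty(0,T;L^2)\cap L^2(0,T;W_0^{1,2})$. Then $v\in L^\infty(0,T;L^2)$ by \eqref{s1}, and
$m_t,\chi_t\in L^\infty(\Omega_T)$ by \eqref{rates}.

Now let $\delta y=y(x+\eta,t)-y(x,t)$, where $0<x<x+\eta<1$. We have
$|\delta(\lambda*D)|\le C\eta|v|_1\le C\eta$. Proposition \ref{pstop} for $\chi$ and $m$, and then
\eqref{s1} with \eqref{h2}, give
\begin{align*}
|\delta m|&\le C\Big(\eta+|\delta\chi^0|+\int_0^t|\delta\theta|\dd\tau\Big),\\
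|\delta v|&\le C\Big(|\delta\sigma|+|\delta\theta|+|\delta m|+\int_0^t|\delta v|\dd\tau\Big).
\end{align*}
The functions $\chi^0_x$, $\theta_x$, $\sigma_x$ are square integrable. Gronwall's lemma, applied for
a.e.\ $x$, shows that the $L^2$ norm of $\delta v$ over $(0,1-\eta)\times(0,T)$ is at most $C\eta$. Hence
$w_{xxxt}=v_x\in L^2(\Omega_T)$.

It follows that $\|v\|_4^4\le\int_0^T|v|_2^2|v|_\infty^2\dd t<\infty$, so $H\in L^2(\Omega_T)$ by
\eqref{H}. By (H2), $\theta_t,\theta_{xx}\in L^2(\Omega_T)$, and we have a solution in the sense of
Section \ref{stat}. Since $\theta$ is continuous, \eqref{pos} holds everywhere on $\overline\Omega_T$.

\emph{Proof of} (ii). We now know that $G_t\in L^2(\Omega_T)$. In view of
\[
\sigma_t+A\sigma=G_t,\qquad \nu v_t=\hat f_t-A\sigma,
\]
if one of the functions $u_{tt}=\sigma_t$, $u_{xxt}=\sigma_{xx}$, $w_{xxtt}=v_t$ is square integrable on
$(0,1)\times(s,T)$, then so are the other two. Summing \eqref{id} over $k$ shows that this is the case
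whenever $\sigma(s)\in W_0^{1,2}$. This covers almost every $s$, and also $s=0$ under \eqref{comp}.
Conversely, let $\sigma_t,A\sigma\in L^2(\Omega_T)$. Summing \eqref{id} with $s=0$ and with any $t$ such that
$\sigma(t)\in W_0^{1,2}$, we obtain \eqref{comp}.

\subsection{Uniqueness}

Given two solutions, choose $R\ge1$ above the maxima of both temperatures. Each problem in the
definition of $\Phi$ is uniquely solvable, so for either solution the triple
$(\theta,m,B\ve+P[m,\ve])$ is a fixed point of $\Phi$ in $Y_R$. By Proposition \ref{pfix} the two triples
coincide. They determine $u$, $w$ and $\chi$, and Theorem \ref{main} follows. \qed

\end{document}
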